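\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Norm}{\mathrm{Norm}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tF}{\widetilde{F}}

\title[Monogenic cyclic and abelian number fields]{Finiteness of monogenic cyclic and abelian number fields of given degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A number field is monogenic if its ring of integers is generated as a ring by one element. A theorem of M.-N.~Gras says that there are only finitely many monogenic abelian fields in each degree prime to $6$. In this paper, we prove that there are only finitely many monogenic cyclic fields in every sufficiently large degree. For arbitrary abelian fields we prove finiteness in a set of degrees of density one, which contains every $n \geq 5$ divisible by neither $3$ nor $4$. These results are deduced from a finiteness theorem for monogenic fields, not necessarily Galois, that contain a fixed subfield of large degree.
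\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $K$ be a number field with ring of integers $\OO_K$. The index of an element $\theta \in \OO_K$ with $K=\Q(\theta)$ is the integer $[\OO_K:\Z[\theta]]$, and the minimal index of $K$ is
$$ m(K) := \min \{ [\OO_K:\Z[\theta]] \, : \, \theta \in \OO_K, \ K=\Q(\theta) \}. $$
The field $K$ is called monogenic if $m(K)=1$. Hasse's problem asks for an arithmetic characterization of the monogenic fields (see the surveys \cite{evertse-gyory}, \cite{gaal} and \cite{nakahara}).

Among abelian fields, the familiar examples are the quadratic fields, the cyclotomic fields and their maximal real subfields. There are also infinitely many monogenic cyclic cubic fields (see \cite{dummit-kisilevsky}). In higher degree the picture is quite different. M.-N.~Gras proved in \cite{gras-prime} that a monogenic cyclic field of prime degree at least $5$ must be the maximal real subfield of a cyclotomic field. She also proved that if $n$ is prime to $6$, then only finitely many abelian fields of degree $n$ are monogenic (see \cite{gras-certain} and \cite{gras-condition}). Her method is a congruence which bounds a ramified prime unless its ramification index is $2$, $3$, $4$ or $6$. The question that we consider is whether finiteness persists when $n$ is divisible by $2$ or $3$, so that these indices can occur.

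\begin{definition}
A finite abelian group $G$ is \emph{Gras} if, for every $B \geq 1$, there are only finitely many abelian number fields $K$ with $\Gal(K/\Q) \cong G$ and $m(K) \leq B$. A positive integer $n$ is \emph{Gras} if all abelian groups of order $n$ are Gras.
\end{definition}

Taking $B=1$, we see that a Gras group is the Galois group of only finitely many monogenic fields. For degrees not prime to $6$, the earlier results of which we are aware concern particular groups or particular families. For example, Motoda and Nakahara show in \cite{motoda-nakahara} that no multiquadratic field of degree at least $16$ is monogenic. Khan, Nakahara, Sekiguchi and Uehara \cite{knsu} treat certain composita of a quadratic field with a cyclotomic or real cyclotomic field, and Ga\'al and Remete \cite{gaal-remete} treat several parametric families of composita of degree up to $12$. K\"onig \cite{koenig} proves that for each prime $p \geq 5$ there are only finitely many monogenic polynomials of the special form $g(X^2)$ with cyclic Galois group of order $2p$. Our main results are as follows.

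\begin{theorem}\label{main-cyclic}
For every sufficiently large $n$, there are only finitely many monogenic cyclic number fields of degree $n$. More generally, for each $d \geq 1$ there is a computable number $n_0(d)$ such that every finite abelian group with at most $d$ generators and of order at least $n_0(d)$ is Gras.
\end{theorem}

\begin{theorem}\label{main-abelian}
The set of Gras integers has natural density $1$. It contains every $n \geq 5$ that is divisible by neither $3$ nor $4$.
\end{theorem}

Both come from statements in which no field is assumed to be abelian. We regard number fields as subfields of $\C$ and write $\tK$ for the Galois closure of $K$ over $\Q$. If $S$ is a finite set of rational primes, we say that $K$ is \emph{$S$-monogenic} if $K=\Q(\theta)$ for some $\theta \in \OO_K$ whose index has no prime factor outside $S$.

\begin{theorem}\label{main-subfield}
For each $h \geq 1$ there is a computable number $k(h)$ with the following property. Let $F$ be a number field with $[F:\Q] \geq k(h)$ and let $S$ be a finite set of primes. Then there are only finitely many $S$-monogenic fields $K \supseteq F$ with $[\tK:\tF] \leq h$.
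\end{theorem}

\begin{theorem}\label{main-quadratic}
In Theorem \ref{main-subfield} one can take $k(2)=4$.
\end{theorem}

The number $k(h)$ that we obtain for general $h$ is a Ramsey number (see Definition \ref{kappa} and Section \ref{proof-subfield}), so $n_0(d)$ is very large. The finite sets of fields are not determined effectively, because the proofs depend on the Subspace Theorem.

In Section \ref{reduction} we derive Theorems \ref{main-cyclic} and \ref{main-abelian} from the other two, using the congruence of Gras to confine a large subfield of $K$ to a finite set. The link between power bases and unit equations in differences of conjugates goes back to Birch and Merriman and to Gy\H{o}ry (see \cite{gyory} and the account in \cite{evertse-gyory}). In their work the splitting field is fixed, whereas ours varies. We therefore take norms of such differences down to $\tF$ and arrange them in a matrix of rank at most $2^h$. Its off-diagonal entries are $S$-units, and its diagonal entries detect a ramified prime of $K$. Laurent's theorem on subvarieties of tori \cite{laurent}, combined with Ramsey's theorem, shows that some diagonal entry lies in one of finitely many classes modulo $S$-units. This bounds the ramified prime.

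One would like to know whether all sufficiently large integers are Gras. We do not prove this: our method needs the $12$-torsion subgroup of $G$ to be small compared with $G$. Nor do we settle all small cyclic degrees. For degree $4$, Voutier \cite{voutier} obtains infinitely many monogenic cyclic fields from the $abc$ conjecture, and the case of degree $6$ appears to be open (see \cite{koenig}).

\section{Reduction to a Fixed Subfield}\label{reduction}

In this section we assume Theorems \ref{main-subfield} and \ref{main-quadratic}, and prove Theorems \ref{main-cyclic} and \ref{main-abelian}.

\begin{theorem}[Hermite--Minkowski]\label{hermite}
There are only finitely many number fields of bounded degree that are unramified outside a given finite set of primes.
\end{theorem}

\begin{proof}
See III.2.13 of \cite{neukirch}.
\end{proof}

\begin{lemma}\label{fixed-ideal}
Let $K/\Q$ be Galois and let $\theta \in \OO_K$ have index $m$. For $\sigma \in \Gal(K/\Q)$, let $\mathfrak{a}_\sigma$ be the ideal of $\OO_K$ generated by the elements $\sigma x-x$ with $x \in \OO_K$. Then $\mathfrak{a}_\sigma$ depends only on the subgroup generated by $\sigma$, and
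$$ m\,\mathfrak{a}_\sigma \subseteq (\sigma\theta-\theta)\OO_K \subseteq \mathfrak{a}_\sigma . $$
\end{lemma}

\begin{proof}
For $j \geq 1$ we have $\sigma^j x-x=\sum_{i=0}^{j-1}(\sigma-1)(\sigma^i x)$. Hence $\mathfrak{a}_{\sigma^j} \subseteq \mathfrak{a}_\sigma$, which gives the first claim. If $x \in \OO_K$, then $mx=P(\theta)$ for some $P \in \Z[X]$, and so $m(\sigma x-x)=P(\sigma\theta)-P(\theta)$ is divisible by $\sigma\theta-\theta$. The last inclusion holds by definition.
\end{proof}

The next argument is that of Gras (\cite{gras-certain}, \cite{gras-condition}; see also \cite{g-gras} for extensions). We give it in full because we allow $\theta$ to have index greater than $1$.

\begin{prop}\label{gras-congruence}
Let $n,B \geq 1$. There is a number $C(n,B)$ such that, if $K$ is an abelian field of degree $n$ with $m(K) \leq B$, then every prime $q>C(n,B)$ has ramification index $1$, $2$, $3$, $4$ or $6$ in $K$.
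\end{prop}

\begin{proof}
Let $\theta \in \OO_K$ have index $m \leq B$. Suppose that $q>\max\{n,B\}$ has ramification index $e \notin \{1,2,3,4,6\}$, and fix a prime $\mathfrak{q}$ of $K$ above $q$. Since $q>n$, the ramification is tame. Thus the inertia group is cyclic, say with generator $\tau$, and $v_{\mathfrak{q}}(\mathfrak{a}_\tau)=1$. Moreover, there is an element $\zeta \in (\OO_K/\mathfrak{q})^\times$ of order $e$ such that $\tau$ acts on $\mathfrak{q}/\mathfrak{q}^2$ as multiplication by $\zeta$ (see Chapter IV of \cite{serre}).

As $\varphi(e)>2$, we can choose $a$ prime to $e$ with $1<a<e-1$. Put
$$ u=\frac{\tau^a\theta-\theta}{\tau\theta-\theta}, \qquad \nu=m^n\,\Norm_{K/\Q}(u), \qquad P(X)=1+X+\cdots+X^{a-1}. $$
By Lemma \ref{fixed-ideal}, both $mu$ and $mu^{-1}$ lie in $\OO_K$. Hence $\nu$ is an integer dividing $m^{2n}$.

Let $g \in \Gal(K/\Q)$ and $\delta=\tau g\theta-g\theta$. The element $g\theta$ also has index $m$, and $q \nmid m$, so Lemma \ref{fixed-ideal} gives $v_{\mathfrak{q}}(\delta)=1$. Since $g$ commutes with $\tau$, we have
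$$ gu=\frac{\delta+\tau\delta+\cdots+\tau^{a-1}\delta}{\delta} \equiv P(\zeta) \pmod{\mathfrak{q}}. $$
Taking the product over $g$, we obtain $\nu \equiv m^nP(\zeta)^n \pmod{\mathfrak{q}}$. Now $\zeta$ is a root of the cyclotomic polynomial $\Phi_e$ modulo $\mathfrak{q}$, and therefore $q$ divides the resultant of $\Phi_e(X)$ and $m^nP(X)^n-\nu$.

This resultant is non-zero. Otherwise, as $\Phi_e$ is irreducible, the cyclotomic unit $\eta=P(\exp(2\pi i/e))$ would satisfy $\eta^n \in \Q$, and hence $\eta^n=\pm 1$. But
$$ |\eta|=\frac{\sin(\pi a/e)}{\sin(\pi/e)}>1. $$
For given $n$ and $B$ there are only finitely many possibilities for $(e,a,m,\nu)$, and so $q$ is bounded.
\end{proof}

For a finite abelian group $G$, we write $G[12]=\{ g \in G : g^{12}=1 \}$.

\begin{corollary}\label{criterion}
Let $h \geq 1$ and let $G$ be a finite abelian group with $|G[12]| \leq h$ and $[G:G[12]] \geq k(h)$. Then $G$ is Gras.
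\end{corollary}

\begin{proof}
Let $K$ have Galois group $G$ and satisfy $m(K) \leq B$, and let $F$ be the fixed field of $G[12]$. By Proposition \ref{gras-congruence}, the inertia group of every prime $q>C(|G|,B)$ is contained in $G[12]$, so no such prime ramifies in $F$. By Theorem \ref{hermite}, there are only finitely many possibilities for $F$.

Let $S$ be the set of primes not exceeding $B$. Then $K$ is $S$-monogenic, $[F:\Q] \geq k(h)$ and $[\tK:\tF]=[K:F] \leq h$. Theorem \ref{main-subfield} shows that each $F$ arises from only finitely many $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-cyclic}]
If $G$ has at most $d$ generators, then $|G[12]| \leq 12^d$. By Corollary \ref{criterion} we may take $n_0(d)=12^d\,k(12^d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-abelian}]
Let $\mathcal{H}$ be the set of integers $2^a3^b$ with $a,b \geq 0$, and let $h(n)$ be the largest divisor of $n$ lying in $\mathcal{H}$. Every abelian group $G$ of order $n$ satisfies $|G[12]| \leq h(n)$.

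Fix an integer $A \geq 1$. By Corollary \ref{criterion}, every $n \geq A\,k(A)$ with $h(n) \leq A$ is Gras. So all but finitely many of the integers that are not Gras are divisible by some $h \in \mathcal{H}$ with $h>A$. Their upper density is therefore at most $\sum_{h \in \mathcal{H},\, h>A} h^{-1}$. Since $\sum_{h \in \mathcal{H}} h^{-1}$ converges, this bound tends to $0$ as $A \to \infty$.

Finally, let $n \geq 5$ be divisible by neither $3$ nor $4$. Then $h(n) \leq 2$ and $n/h(n) \geq 5$. Hence $n$ is Gras by Corollary \ref{criterion} and Theorem \ref{main-quadratic}.
\end{proof}

\section{Equations in Finitely Generated Groups}\label{equations}

We state the two consequences of the Subspace Theorem that will be needed. By a subtorus of $(\C^\times)^s$ we mean a connected algebraic subgroup, possibly trivial.

\begin{theorem}[\cite{laurent}]\label{laurent}
Let $Z$ be a Zariski closed subset of $(\C^\times)^s$ and let $\Lambda$ be a finitely generated subgroup of $(\C^\times)^s$. Then $Z \cap \Lambda$ is covered by finitely many translates of subtori, each of which is contained in $Z$.
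\end{theorem}

\begin{theorem}[\cite{evertse}, \cite{vdp-schlickewei}]\label{unit-equation}
Let $\Gamma$ be a finitely generated subgroup of $\C^\times$. The equation $x_1+x_2+x_3=1$ has only finitely many solutions in $\Gamma^3$ such that $x_i+x_j \neq 0$ for all $i \neq j$.
\end{theorem}

\section{Matrices of Small Rank}\label{matrices}

We now study matrices of bounded rank whose off-diagonal entries lie in a finitely generated group $\Gamma \subset \C^\times$. Such matrices were considered by Alon and Solymosi in \cite{alon-solymosi}, also by means of the Subspace Theorem. Their bounds apply when the rank of $\Gamma$ is small in terms of the size of the matrix. In our application the rank of $\Gamma$ grows with that size, so we need a threshold that does not depend on $\Gamma$.

\begin{definition}\label{kappa}
For $r \geq 1$, let $\kappa(r)$ be the least integer $k$ with the following property: whenever the $4$-element subsets of $\{1,\ldots,k\}$ are coloured with three colours, there is a subset of size $2r+2$ all of whose $4$-element subsets have the same colour. This number exists by Ramsey's theorem \cite{ramsey}.
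\end{definition}

Let $\mathbb{T}_k$ be the torus whose points are the arrays $(x_{ij})_{1 \leq i<j \leq k}$ of non-zero complex numbers. For $a<b<c<d$, define a character of $\mathbb{T}_k$ by
$$ \chi_{abcd}=\frac{x_{ac}\,x_{bd}}{x_{ad}\,x_{bc}}. $$
Let $Z_{k,r} \subseteq \mathbb{T}_k$ be the closed set defined by the equations
$$ \det(x_{ij})_{i \in I,\, j \in J}=0, $$
where $I$ and $J$ run over the subsets of $\{1,\ldots,k\}$ with $|I|=|J|=r+1$ and $\max I<\min J$.

\begin{lemma}\label{constant-ratios}
Let $k=\kappa(r)$ and let $\gamma T$ be a translate of a subtorus with $\gamma T \subseteq Z_{k,r}$. Then there is a set $W \subseteq \{1,\ldots,k\}$ of size $2r+2$ such that $\chi_{abcd}$ is constant on $\gamma T$ for all $a<b<c<d$ in $W$.
\end{lemma}

\begin{proof}
A character that is non-trivial on $T$ defines a non-zero linear form on the lattice of algebraic homomorphisms $\C^\times \to T$. A lattice is not covered by the kernels of finitely many non-zero linear forms. We can therefore choose a homomorphism
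$$ \lambda:\C^\times \rightarrow T, \quad t \mapsto (t^{n_{ij}})_{i<j}, $$
such that the integer
$$ n_{abcd}:=n_{ac}+n_{bd}-n_{ad}-n_{bc} $$
is zero only when $\chi_{abcd}$ is trivial on $T$. Colour $\{a<b<c<d\}$ according to whether $n_{abcd}$ is positive, negative or zero, and let $W$ be a monochromatic set of size $2r+2$. It suffices to show that its colour is zero.

Let $I$ consist of the first $r+1$ elements of $W$ and $J$ of the last $r+1$. Since $\gamma\lambda(t) \in Z_{k,r}$ for all $t$, the Laurent polynomial
\begin{equation}\label{determinant}
\det(\gamma_{ij}t^{n_{ij}})_{i \in I,\, j \in J}
=\sum_{\pi} \pm \Big( \prod_{i \in I} \gamma_{i,\pi(i)} \Big) t^{w(\pi)},
\qquad w(\pi)=\sum_{i \in I} n_{i,\pi(i)},
\end{equation}
vanishes identically. Here $\pi$ runs over the bijections $I \to J$.

If $\pi$ is not increasing, there are $a<b$ in $I$ and $c<d$ in $J$ with $\pi(a)=d$ and $\pi(b)=c$. Exchanging these two values adds $n_{abcd}$ to $w(\pi)$. So if the colour of $W$ is positive, the increasing bijection is the unique one at which $w$ is maximal. If the colour is negative, it is the unique one at which $w$ is minimal. In either case its term in \eqref{determinant} does not cancel, which is a contradiction.
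\end{proof}

\begin{lemma}\label{corner}
Consider two complex block matrices
$$ \begin{pmatrix} \mathbf{u} & A \\ x & \mathbf{v} \end{pmatrix}
\quad \textrm{and} \quad
\begin{pmatrix} \mathbf{u} & A \\ x' & \mathbf{v} \end{pmatrix}, $$
where $x$ and $x'$ are scalars. Suppose that in each of them the last row is a linear combination of the other rows and the first column is a linear combination of the other columns. Then $x=x'$.
\end{lemma}

\begin{proof}
The first matrix provides a column vector $\mathbf{z}$ with $\mathbf{u}=A\mathbf{z}$ and $x=\mathbf{v}\mathbf{z}$. The second provides a row vector $\mathbf{y}$ with $\mathbf{v}=\mathbf{y}A$ and $x'=\mathbf{y}\mathbf{u}$. Thus $x=\mathbf{y}A\mathbf{z}=x'$.
\end{proof}

\begin{prop}\label{diagonal}
Let $r \geq 1$, let $k=\kappa(r)$ and let $\Gamma$ be a finitely generated subgroup of $\C^\times$. There is a finite set $\mathcal{C} \subset \C$ with the following property. If $M=(M_{ij})$ is a complex $k \times k$ matrix of rank at most $r$ with $M_{ij} \in \Gamma$ for all $i<j$, then $M_{ii} \in c\,\Gamma$ for some $i$ and some $c \in \mathcal{C}$.
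\end{prop}

\begin{proof}
The array $(M_{ij})_{i<j}$ is a point of $Z_{k,r}$ with coordinates in $\Gamma$. By Theorem \ref{laurent}, all such points lie in finitely many translates $\gamma T \subseteq Z_{k,r}$ of subtori. It is enough to treat the matrices belonging to one of these translates.

Let $W$ be given by Lemma \ref{constant-ratios} and put $N=2r+2$. Replace $M$ by its principal submatrix indexed by $W$, and renumber the elements of $W$ in increasing order as $1,\ldots,N$. Then $M$ still has rank at most $r$, and the numbers $\chi_{abcd}(M)$ for $1 \leq a<b<c<d \leq N$ depend only on the translate $\gamma T$.

At most $r$ rows of $M$ lie outside the span of the rows preceding them. Likewise, at most $r$ columns lie outside the span of the columns following them. Since $N>2r$, there is an index $i$ such that row $i$ is a linear combination of the rows $a<i$ and column $i$ is a linear combination of the columns $b>i$. We have $1<i<N$, because $M_{1N} \neq 0$. Define
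$$ M'_{ab}=\frac{M_{ab}\,M_{1N}}{M_{aN}\,M_{1b}} \qquad (1 \leq a \leq i \leq b \leq N). $$
Note that $M_{1N}$, $M_{aN}$ and $M_{1b}$ all lie in $\Gamma$. The matrix $M'$ is obtained from a submatrix of $M$ by rescaling rows and columns. Hence its last row $a=i$ is a combination of its other rows, and its first column $b=i$ is a combination of its other columns.

Let $(a,b) \neq (i,i)$. If $a=1$ or $b=N$, then $M'_{ab}=1$. Otherwise $1<a<b<N$ and $M'_{ab}=\chi_{1abN}(M)^{-1}$. So all these entries are determined by $\gamma T$ and $i$. By Lemma \ref{corner}, the remaining entry $M'_{ii}$ is also determined by $\gamma T$ and $i$, and thus takes only finitely many values. Since $M_{ii} \in M'_{ii}\,\Gamma$, the proposition follows.
\end{proof}

\section{Differences of Conjugates}\label{differences}

The following notation will be in force for the rest of the paper.
\begin{itemize}
\item Let $F$ be a number field and let $k$ be a positive integer with $k \leq [F:\Q]$.
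\item Let $S$ be a finite set of primes containing all those that ramify in $F$.
\item For a number field $L$, let $\OO_{L,S}=\OO_L[p^{-1} : p \in S]$. We call the units of this ring $S$-units.
\item Let $\Gamma=\OO_{\tF,S}^\times$. This group is finitely generated, by Dirichlet's theorem.
\item Let $K=\Q(\theta)$ contain $F$, where $\theta \in \OO_K$ has index $m$ and all prime factors of $m$ lie in $S$.
\item Let $H=\Gal(\tK/\tF)$.
\end{itemize}

\begin{remark}\label{enough}
In Theorems \ref{main-subfield} and \ref{main-quadratic} we are free to enlarge $S$, so the condition on $S$ is harmless. The fields $K$ in these theorems have degree at most $h[\tF:\Q]$. By Theorem \ref{hermite}, it therefore suffices to show that the primes $q \notin S$ which ramify in $K$ belong to a finite set independent of $K$.
\end{remark}

\begin{lemma}\label{unit-difference}
Let $\sigma,\sigma':K \to \tK$ be embeddings whose restrictions to $F$ are different. Then $\sigma\theta-\sigma'\theta$ is an $S$-unit.
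\end{lemma}

\begin{proof}
Suppose that $\sigma\theta \equiv \sigma'\theta$ modulo a prime $\mathfrak{P}$ of $\tK$ lying above $p \notin S$. Since $m\OO_K \subseteq \Z[\theta]$ and $p \nmid m$, we have $\sigma x \equiv \sigma' x \pmod{\mathfrak{P}}$ for all $x \in \OO_K$, and in particular for all $x \in \OO_F$. So the matrix of conjugates of an integral basis of $F$ has two rows that are congruent modulo $\mathfrak{P}$. It follows that $p$ divides the discriminant of $F$, contrary to the choice of $S$.
\end{proof}

\begin{prop}\label{pairs}
Let $q \notin S$ be a prime that ramifies in $K$. Then there are conjugates $\alpha_1,\ldots,\alpha_k,\beta_1,\ldots,\beta_k$ of $\theta$ such that:
\begin{enumerate}
\item[(a)] for $i \neq j$, the elements $\alpha_i-\alpha_j$ and $\alpha_i-\beta_j$ are $S$-units;
\item[(b)] for each $i$, the element $\alpha_i-\beta_i$ is non-zero and lies in a prime of $\tK$ above $q$; and
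\item[(c)] for each $i$, we have $\beta_i=\tau_i\alpha_i$ for some $\tau_i \in H$ with $\tau_i \neq 1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathfrak{Q}$ be a prime of $\tK$ above $q$, and let $\tau \neq 1$ lie in its inertia group in $\Gal(\tK/\Q)$. As $q$ is unramified in $F$, it is unramified in $\tF$, and so $\tau \in H$. The conjugates of $\theta$ generate $\tK$, so there is an embedding $\sigma:K \to \tK$ with $\tau\sigma\theta \neq \sigma\theta$.

Choose $g_1,\ldots,g_k \in \Gal(\tK/\Q)$ such that the embeddings $g_i\sigma$ have distinct restrictions to $F$, and put
$$ \alpha_i=g_i\sigma\theta, \qquad \beta_i=g_i\tau\sigma\theta. $$
The embeddings $g_j\tau\sigma$ and $g_j\sigma$ agree on $F$, so (a) follows from Lemma \ref{unit-difference}. The element $\alpha_i-\beta_i=g_i(\sigma\theta-\tau\sigma\theta)$ is non-zero and lies in $g_i\mathfrak{Q}$, which is (b). Since $H$ is normal in $\Gal(\tK/\Q)$, we obtain (c) with $\tau_i=g_i\tau g_i^{-1}$.
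\end{proof}

\section{Proof of Theorem \ref{main-subfield}}\label{proof-subfield}

We show that the theorem holds with $k(h)=\kappa(2^h)$. We use the notation of Section \ref{differences} with $k=\kappa(2^h)$, and assume that $|H| \leq h$.

\begin{lemma}\label{rank}
For any $\alpha_1,\ldots,\alpha_k,\beta_1,\ldots,\beta_k \in \tK$, the matrix with entries
$$ M_{ij}=\Norm_{\tK/\tF}(\alpha_i-\beta_j) $$
has rank at most $2^h$.
\end{lemma}

\begin{proof}
Expanding the product gives
$$ M_{ij}=\prod_{\eta \in H}(\eta\alpha_i-\eta\beta_j)
=\sum_{U \subseteq H} \Big( \prod_{\eta \in U} \eta\alpha_i \Big) \Big( \prod_{\eta \in H \setminus U} (-\eta\beta_j) \Big). $$
This expresses $M$ as a sum of $2^{|H|}$ matrices of rank at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-subfield}]
Let $\mathcal{C}$ be the finite set given by Proposition \ref{diagonal} for the group $\Gamma$ and $r=2^h$. It depends only on $F$, $S$ and $h$.

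Let $q \notin S$ ramify in $K$. Take $\alpha_i$ and $\beta_i$ from Proposition \ref{pairs} and form the matrix $M$ of Lemma \ref{rank}. By (a), its off-diagonal entries lie in $\Gamma$. Hence $M_{ii} \in c\,\Gamma$ for some $i$ and some $c \in \mathcal{C}$. By (b), the entry $M_{ii}$ is a non-zero element of $\tF$ with positive valuation at some prime above $q$. The elements of $\Gamma$ have valuation zero at that prime, so $c$ also lies in $\tF^\times$ and has positive valuation there.

Each element of the finite set $\mathcal{C} \cap \tF^\times$ has positive valuation at only finitely many primes. Thus $q$ lies in a finite set independent of $K$, and we conclude by Remark \ref{enough}.
\end{proof}

\begin{corollary}\label{composita}
Let $d \geq 1$, let $F$ be a number field with $[F:\Q] \geq k(d!)$ and let $S$ be a finite set of primes. Then there are only finitely many number fields $L$ of degree at most $d$ such that $FL$ is $S$-monogenic.
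\end{corollary}

\begin{proof}
The Galois closure of $FL$ is $\tF\widetilde{L}$, which has degree at most $d!$ over $\tF$. So there are only finitely many possibilities for $FL$, and each has only finitely many subfields.
\end{proof}

\section{Proof of Theorem \ref{main-quadratic}}\label{proof-quadratic}

When $h=2$, a single unit equation can replace Ramsey's theorem. We use the notation of Section \ref{differences} with $k=4$, and assume that $|H| \leq 2$. Let $q \notin S$ ramify in $K$ and take $\alpha_i$ and $\beta_i$ from Proposition \ref{pairs}. By (c), we have $H=\{1,\tau\}$ with $\tau \neq 1$, and $\beta_i=\tau\alpha_i$ for every $i$. Put $\delta_i=\alpha_i-\beta_i$.

\begin{lemma}\label{same-ideal}
For all $i$ and $j$, the quotient $\delta_i/\delta_j$ is an $S$-unit.
\end{lemma}

\begin{proof}
Let $R=\OO_{\Q,S}$. Then $R[\alpha_i]$ is the ring of $S$-integers of $\Q(\alpha_i)$, and $\OO_{\tF,S}$ is finite \'etale over $R$. Hence $\OO_{\tF,S} \otimes_R R[\alpha_i]$ is a product of Dedekind domains, and its image $\OO_{\tF,S}[\alpha_i]$ in $\tK$ is isomorphic to one of the factors. Since $\tau$ moves $\alpha_i$, we have $\tK=\tF(\alpha_i)$. It follows that $\OO_{\tK,S}=\OO_{\tF,S}[\alpha_i]$.

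We can therefore write $\alpha_j=P(\alpha_i)$ with $P \in \OO_{\tF,S}[X]$. Applying $\tau$ gives $\beta_j=P(\beta_i)$, so $\delta_i$ divides $\delta_j$ in $\OO_{\tK,S}$. The same holds with $i$ and $j$ exchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-quadratic}]
For $1 \leq i,j \leq 4$, let
$$ A_{ij}=(\alpha_i-\alpha_j)(\beta_i-\beta_j), \qquad B_{ij}=(\alpha_i-\beta_j)(\beta_i-\alpha_j). $$
These are the norms to $\tF$ of $\alpha_i-\alpha_j$ and $\alpha_i-\beta_j$, so they lie in $\Gamma$ when $i \neq j$. Multiplying out, we find that for all $i$ and $j$
\begin{align}
A_{ij}-B_{ij} &= \delta_i\delta_j, \label{minus} \\
A_{ij}+B_{ij} &= 2\alpha_i\beta_i+2\alpha_j\beta_j-(\alpha_i+\beta_i)(\alpha_j+\beta_j). \label{plus}
\end{align}
For $i \neq j$ put $X_{ij}=A_{ij}/B_{ij} \in \Gamma$, and let $X=X_{12}$. By \eqref{minus},
$$ X_{ij}-1=\delta_i\delta_j/B_{ij} \neq 0. $$
In particular, $X-1$ is a non-zero element of $\tF$ with positive valuation at a prime above $q$. By Remark \ref{enough}, it suffices to show that $X$ lies in a finite set depending only on $\Gamma$.

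Let $i \neq j$. Lemma \ref{same-ideal} shows that $w=(X-1)/(X_{ij}-1)$ lies in $\Gamma$, and we have
$$ X+(-wX_{ij})+w=1. $$
If no two of the three terms sum to zero, then $X$ lies in a finite set by Theorem \ref{unit-equation}. The last two terms do not sum to zero, since $X_{ij} \neq 1$. If the first two do, then $w=1$ and $X_{ij}=X$. If the first and last do, then $w=-X$ and $X_{ij}=X^{-1}$.

We may thus assume that $X_{ij} \in \{X,X^{-1}\}$ for all $i \neq j$. By \eqref{plus}, the $4 \times 4$ matrix with entries $(A_{ij}+B_{ij})/(\delta_i\delta_j)$ has rank at most $3$. Its diagonal entries are $-1$, and its off-diagonal entries are
$$ \frac{X_{ij}+1}{X_{ij}-1}=\pm c, \qquad \textrm{where } c=\frac{X+1}{X-1}. $$
So $\det(cE-I_4)=0$ for some matrix $E$ with zero diagonal and off-diagonal entries $\pm 1$. There are only finitely many such $E$, and for each of them $\det(tE-I_4)$ is a polynomial in $t$ with constant term $1$. Hence $c$ lies in a finite set, and so does $X=(c+1)/(c-1)$.
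\end{proof}

\begin{remark}
Taking $d=2$ in Corollary \ref{composita}, we see that if $F$ is any number field of degree at least $4$, then $F(\sqrt{D})$ is monogenic for only finitely many square-free integers $D$. For the particular cyclotomic fields $F$ and discriminants treated in \cite{knsu}, the results of that paper are explicit, which ours is not.
\end{remark}

\end{document}
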